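\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}{A\!\!}
\newcommand{\XX}{\mathbb X}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Er}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\un}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}

\title[Sharp thresholds for products of random positive operators]{Sharp thresholds for the ergodicity of products of random positive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider products $M_{0,n}=M_0\cdots M_{n-1}$ of a stationary ergodic sequence of positive kernels on a measurable space. Ligonni\`ere proved that they become of rank one at a geometric speed, under a Doeblin minoration and a comparison of masses which is uniform over the whole future. We determine how fast a lower bound on the resulting coupling constant $\gamma_n$ may decay with the horizon $n$.

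Along trajectories the threshold is $1/n$. We find the exact constant, without any moment assumption, and obtain a necessary and sufficient condition as well as the exact speed of convergence. For independent operators there is a second threshold, which bears on $\EE[\gamma_n]$. It is $n^{-1/2}$ under a second moment condition and $n^{-(1-1/p)}$ under a moment of order $p\in(1,2)$, and it suffices to exceed it at a single horizon. These exponents are optimal, and no such threshold exists for general ergodic sequences. In the independent case we also control the time after which the approximation is valid, and prove a central limit theorem for the mass.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General introduction}
Let $(M_n)$ be a stationary ergodic sequence of nonnegative matrices. Furstenberg and Kesten \cite{FK} showed that the norm of $M_{0,n}=M_0\cdots M_{n-1}$ grows at a deterministic exponential rate. Using the Hilbert metric, Hennion \cite{H} proved that an eventually positive product is asymptotically of rank one, and obtained a central limit theorem under moment and mixing conditions. Such results describe the mean behavior of a multitype population in a random environment.

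With infinitely many types, contraction in the Hilbert metric is a restrictive requirement. An alternative is to couple auxiliary Markov chains, as in Del Moral and Guionnet \cite{DMG}. For absorbed homogeneous Markov processes, Champagnat and Villemonais \cite{CV16} characterized uniform exponential convergence by two conditions. The first is a Doeblin minoration by some measure $c\nu$. The second says that, at every horizon, the mass issued from $\nu$ is at least a fixed fraction $d$ of the mass issued from any point. These conditions were adapted to inhomogeneous semigroups in \cite{CV18,BCG}; see \cite{GW} for an approach by drift conditions in random environment.

The closest work to ours is that of Ligonni\`ere \cite{L}. He treats ergodic sequences of positive kernels and assumes that $\gamma=cd$ is positive with positive probability. His main result \cite[Theorem 2.1]{L} gives a random bounded function $h$ such that, almost surely, for large $n$ and all nonzero positive measures $\mu_1,\mu_2$,
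\begin{equation}\label{eq:intro}
\Big\|\mu_1M_{0,n}-\frac{\mu_1(h)}{\mu_2(h)}\mu_2M_{0,n}\Big\|\le\delta^n\|\mu_1M_{0,n}\|.
\end{equation}
Here $\delta$ is any number larger than $\bar\gamma^{\PP[\gamma>0]}$, where $\bar\gamma=\exp\EE[\log(1-\gamma)]$. The theorem also gives the convergence in law of the normalized measures and a law of large numbers for the logarithm of their mass. The comparison of masses is the delicate assumption, since it involves the whole future of the environment.

We ask how much of this comparison is needed. Let $d_n$ be the best constant valid up to the horizon $n$, and $\gamma_n=cd_n$. We prove the following.
\begin{itemize}
\item For an ergodic sequence, all the conclusions of \cite[Theorem 2.1]{L} hold as soon as
\[\EE\Big[\liminf_{n\to\infty}\frac{c}{1-c}\,nd_n\Big]>1,\]
and \eqref{eq:intro} may fail when equality holds. Once the minoration is allowed to take several steps, the condition is also necessary. We identify the best $\delta$ in \eqref{eq:intro}.
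\item For an i.i.d.\ sequence with a second logarithmic moment, it is enough that $\EE[\gamma_n]>C/\sqrt n$ for one value of $n$, where $C$ is explicit. This condition involves finitely many operators. The order $n^{-1/2}$ is optimal, and it comes from the fluctuations of the environment.
\item In the i.i.d.\ case we bound the moments of the time after which \eqref{eq:intro} holds, and refine the law of large numbers into a central limit theorem. No moment of $\log\gamma$ is assumed.
\end{itemize}

The necessity in the first statement is a random counterpart of \cite[Theorem 2.1]{CV16}. A threshold $1/t$ also appears in \cite[Section 3]{CV18}, with a different meaning: there $t$ is the time of the coupling, and the comparison of masses remains uniform in the horizon. Results related to the third statement are known for conservative kernels \cite{Ha} and for finite matrices \cite{H,BQ,BM}.

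Our proofs start from the auxiliary chains of \cite{DMG,CV16,BCG,L}. For the first threshold, we show that the product with its rank one part removed is a contraction between the visits to a suitable set of environments. The passage from there to a geometric decay is in the spirit of Kesten \cite{K}. For the second threshold, the key is Lemma \ref{lem:occ}, an inequality modelled on the last exit decompositions of fluctuation theory \cite[Chapter XII]{F}. It shows that the projective action contracts on average, in the sense of \cite{DF}. The central limit theorem then follows by Gordin's method \cite{G}, with complete convergence used as in \cite{BQ} to reach the second moment.

\subsection{Framework and notations}
Let $(\XX,\mathcal X)$ be a measurable space. We write $\|\cdot\|$ for the supremum norm of functions and for the total variation norm of measures, so that probability measures have norm $1$. The letters $\mu,\mu_1,\mu_2$ denote finite nonzero positive measures. Let $\mathcal K^+$ be the set of positive kernels $Q$ on $\XX$ with $\|Q\|:=\|Q\un\|<\infty$. They act on measures by $\mu\mapsto\mu Q$ and on bounded measurable functions by $f\mapsto Qf$. The projective action is $\mu\cdot Q=\mu Q/\|\mu Q\|$.

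Let $\theta$ be a measure preserving transformation of a probability space $(\Omega,\mathcal A,\PP)$, and let $M:\Omega\to\mathcal K^+$ be measurable. Passing to the natural extension as in \cite{L}, we take $\theta$ invertible. For integers $k\le n$ we set
\[M_n=M\circ\theta^n,\qquad M_{k,n}=M_k\cdots M_{n-1},\qquad m_{k,n}=M_{k,n}\un,\]
with $M_{k,k}=\mathrm{Id}$. As in \cite{L}, the norms, suprema and infima built from $M$ are understood to be measurable; this is automatic when $\XX$ is countable. The \emph{independent case} is the one where $\PP$ is a product measure on $(\mathcal K^+)^{\mathbb Z}$, $\theta$ is the shift and the $M_n$ are the coordinates.

\subsection{Assumptions}
The first three assumptions are those of \cite{L}.
\begin{ass} The system $(\Omega,\mathcal A,\PP,\theta)$ is ergodic.\end{ass}
\begin{ass} Almost surely, $m_{0,1}(x)>0$ for all $x\in\XX$.\end{ass}
\begin{ass} $\EE[\log^+\|M_0\|]<\infty$.\end{ass}
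Assumptions A1 and A2 are in force throughout the paper.

A \emph{minoration} $(\ell,c,\nu)$ consists of a deterministic integer $\ell\ge1$, a random variable $c\in[0,1]$ and a random probability measure $\nu$ such that, almost surely,
\[\delta_x\cdot M_{0,\ell}\ge c\,\nu\qquad\text{for all }x\in\XX.\]
Then $\mu\cdot M_{0,\ell}\ge c\nu$ for every $\mu$. We attach to it the nonincreasing sequences
\[d_n=\min_{0\le k\le n}\frac{\nu(m_{\ell,\ell+k})}{\|m_{\ell,\ell+k}\|}\in(0,1],\qquad \gamma_n=c\,d_n,\qquad g_n=\frac{c}{1-c}\,d_n\in[0,\infty],\]
their limits $d_\infty,\gamma_\infty,g_\infty$, and the number
\[\alpha=\frac1\ell\,\EE\Big[\liminf_{n\to\infty}n\,g_n\Big]\in[0,\infty].\]
The main assumption of \cite{L} is the existence of a minoration with
\begin{equation}\label{eq:L}
\ell=1\quad\text{and}\quad\PP[\gamma_\infty>0]>0.
\end{equation}
It forces $\alpha=\infty$. We replace it by the following.
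\begin{ass} There is a minoration with $\alpha>1$.\end{ass}

For each $\ell$ there is a \emph{largest minoration}, given by
\begin{equation}\label{eq:largest}
c\nu(A)=\inf\sum_i(\delta_{x_i}\cdot M_{0,\ell})(A_i),
\end{equation}
where the infimum is over finite measurable partitions $(A_i)$ of $A$ and points $x_i$. Indeed, the right-hand side is additive in $A$ and dominated by every $\delta_x\cdot M_{0,\ell}$, so it is a measure, and it dominates every common minorant. This minoration maximizes all the $\gamma_n$, and it depends only on $M_0,\dots,M_{\ell-1}$.

In the independent case we use a moment condition, of a given order $p>1$.
\begin{ass} There are an integer $r\ge0$ and a function $V\ge0$ of $M_0$, with $\EE[V^p]<\infty$, such that almost surely
\[(\mu\cdot M_{-r,0})(m_{0,1})\ge e^{-V}\|M_0\|\qquad\text{for all }\mu.\]
\end{ass}
With $r=0$ one may take $V=\log(\sup m_{0,1}/\inf m_{0,1})$, which gives the kind of moment condition used for matrices in \cite{H}. Taking $r\ge1$ allows $\inf m_{0,1}=0$. For instance, given a minoration with deterministic $c>0$ and $\nu$, one may take $r=\ell$ and $V=\log\big(\|M_0\|/(c\nu(m_{0,1}))\big)$.

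\section{Statement of the results and structure of the paper}

\subsection{Main results}
For a bounded measurable function $h>0$, set
\[\Er_n(h)=\sup_{\mu_1,\mu_2}\frac1{\|\mu_1M_{0,n}\|}\Big\|\mu_1M_{0,n}-\frac{\mu_1(h)}{\mu_2(h)}\mu_2M_{0,n}\Big\|.\]
We characterize the following property, which is \eqref{eq:intro} without a speed:
\begin{equation}\tag{ERG}\label{ERG}
\text{almost surely, there is such a function $h$ with }\Er_n(h)\to0.
\end{equation}

\begin{theorem}\label{thm:erg}
Under A1 and A2, Assumption A4 is equivalent to \eqref{ERG}. When it holds, so do the following assertions.
\begin{enumerate}[i)]
\item The function $h$ is unique up to a multiplicative constant, and there is a deterministic $\kappa\in[-\infty,0)$, given by \eqref{eq:kappa}, such that
\[\limsup_{n\to\infty}\frac1n\log\Er_n(h)=\kappa\qquad\text{almost surely}.\]
Every minoration satisfies $d_\infty>0$ almost surely, and
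\begin{equation}\label{eq:rate}
\kappa\le-\frac1\ell\,\EE[\log(1+g_\infty)].
\end{equation}
\item There is a random probability measure $\pi_0$ such that $\sup_\mu\|\mu\cdot M_{-n,0}-\pi_0\|\to0$ almost surely. Hence $\mu\cdot M_{0,n}$ converges in law to $\pi_0$, for the total variation topology, for every $\mu$.
\item If A3 also holds, then almost surely, for every $\mu$,
\[\frac1n\log\|\mu M_{0,n}\|\longrightarrow\lambda:=\inf_{N\ge1}\frac1N\EE[\log\|M_{0,N}\|].\]
\end{enumerate}
Assertions ii) and iii) only require a minoration with $\alpha>0$.
\end{theorem}

Thus \eqref{eq:intro} holds for every $\delta>e^\kappa$ and for no $\delta<e^\kappa$. Since $(1+g_\infty)^{-1}\le1-\gamma_\infty$, under \eqref{eq:L} we have $e^\kappa\le\bar\gamma\le\bar\gamma^{\PP[\gamma>0]}$. The theorem also shows that $\alpha$ never lies in $(1,\infty)$: a bound on $d_n$ above the threshold improves itself into a uniform bound. For $\ell=1$ the gain over \eqref{eq:L} therefore lies in what has to be checked. Allowing $\ell>1$ strictly enlarges the class of products covered, see Subsection \ref{subs:pos}.

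In the independent case, the mean of $\gamma_n$ at a single horizon suffices. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

\begin{theorem}\label{thm:iid}
In the independent case, assume A2, and A5 with $p\in(1,2]$. Then \eqref{ERG} holds if and only if there are a minoration and an integer $n\ge1$ such that
\begin{equation}\label{eq:crit}
\EE[\gamma_n]>\frac{2\ell\,\|2+V\|_p}{n^{1-1/p}}.
\end{equation}
In that case assertions i)--iii) of Theorem \ref{thm:erg} hold.
\end{theorem}

For $p=2$, the sequence $\EE[\gamma_n]$ is therefore either bounded away from $0$ or $O(n^{-1/2})$. The next theorem makes the three assertions of Theorem \ref{thm:erg} quantitative. We write $\pi_n=\pi_0\circ\theta^n$.

\begin{theorem}\label{thm:clt}
In the independent case, assume A2, \eqref{ERG}, and A5 with $p>1$.
\begin{enumerate}[i)]
\item For $\delta\in(e^\kappa,1)$, the time $T=\sup(\{0\}\cup\{n:\Er_n(h)>\delta^n\})$ satisfies $\EE[T^{p-1}]<\infty$. If $V$ has a finite exponential moment, so does $T$.
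\item $\EE[\sup_\mu\|\mu\cdot M_{0,n}-\pi_n\|]=O(n^{1-p})$. The decay is geometric if $V$ has a finite exponential moment.
\item Suppose that $p\ge2$ and $\EE[(\log\|M_0\|)^2]<\infty$. There is $\sigma\ge0$ such that, for every $\mu$, $n^{-1/2}(\log\|\mu M_{0,n}\|-n\lambda)$ converges in law to $\mathcal N(0,\sigma^2)$, and
\[\limsup_{n\to\infty}\pm\frac{\log\|\mu M_{0,n}\|-n\lambda}{\sqrt{2n\log\log n}}=\sigma\qquad\text{almost surely}.\]
If $\sigma=0$, then $\log\|\mu M_{0,n}\|-n\lambda$ is almost surely bounded.
\end{enumerate}
\end{theorem}

Finally, the thresholds cannot be improved, even with two types.

\begin{proposition}\label{prop:sharp}
Each of the following occurs for a product of $2\times2$ matrices which satisfies A1--A3 but not \eqref{ERG}, and a minoration with $\ell=1$.
\begin{enumerate}[i)]
\item $\alpha=1$.
\item The matrices are i.i.d.\ and $ng_n\to\infty$ in probability. In particular $\limsup ng_n=\infty$ almost surely.
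\item The matrices are i.i.d., A5 holds with $V$ bounded, and $\inf_{n\ge1}\sqrt n\,\EE[\gamma_n]>0$.
\item Given $p\in(1,2)$ and $\beta>1-1/p$: the matrices are i.i.d., A5 holds with this $p$, and $n^\beta\EE[\gamma_n]$ is unbounded.
\item Given positive numbers $w_n\to0$: the ratio $\sup m_{0,1}/\inf m_{0,1}$ is bounded and $\EE[\gamma_n]/w_n$ is unbounded.
\end{enumerate}
Moreover, on any ergodic system, given random variables $c\in[0,1)$ and $d\in(0,1]$ with $\PP[c>0]>0$, there is a product with a minoration $(1,c,\nu)$ such that $d_\infty=d$ and \eqref{eq:rate} is an equality.
\end{proposition}

We do not claim that the constant in \eqref{eq:crit} is optimal.

\subsection{Structure of the paper}
The three theorems are proved in Section \ref{sec:proofs}. Subsection \ref{subs:contr} turns a minoration into a polynomial loss of memory. Subsection \ref{subs:asym} upgrades it to a geometric one, and Theorem \ref{thm:erg} follows in Subsection \ref{subs:thm}. Subsection \ref{subs:iid} treats the independent case. In Section \ref{sec:suff} we check A4 for uniformly positive operators and for infinite Leslie matrices. Section \ref{sec:sharp} contains the examples of Proposition \ref{prop:sharp}.

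\section{Proofs}\label{sec:proofs}

\subsection{Contraction results with a finite horizon}\label{subs:contr}
The Dobrushin coefficient of a Markov kernel $P$ is $\tau(P)=\frac12\sup_{x,y}\|\delta_xP-\delta_yP\|$. It is the Lipschitz constant of $P$ on probability measures, hence it is submultiplicative. It is at most $1-\eps$ if all the $\delta_xP$ dominate a common measure of mass $\eps$. We shall often use the bound $|\mu_1(f)-\mu_2(f)|\le\frac12\|\mu_1-\mu_2\|\,\|f\|$, valid for probability measures and $f\ge0$.

For a bounded function $f>0$ and $Q\in\mathcal K^+$ with $Q\un>0$, define a probability measure and a Markov kernel by
\[\mu^{[f]}(dy)=\frac{f(y)\mu(dy)}{\mu(f)},\qquad Q^{[f]}(x,dy)=\frac{Q(x,dy)f(y)}{Qf(x)}.\]
One checks directly that
\begin{equation}\label{eq:tilt}
(Q_1Q_2)^{[f]}=Q_1^{[Q_2f]}Q_2^{[f]},\qquad(\mu Q)^{[f]}=\mu^{[Qf]}Q^{[f]}.
\end{equation}
In particular $\mu\cdot M_{k,n}=\mu^{[m_{k,n}]}M_{k,n}^{[\un]}$, so that
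\[\Delta_{k,n}:=\frac12\sup_{\mu_1,\mu_2}\|\mu_1\cdot M_{k,n}-\mu_2\cdot M_{k,n}\|=\tau\big(M_{k,n}^{[\un]}\big).\]

The quantity under the supremum in $\Er_n(h)$ equals $\|\mu_1\cdot M_{0,n}-t\,\mu_2\cdot M_{0,n}\|$, where
\[t=t_n(\mu_1,\mu_2)=\frac{\mu_1(h)\,\mu_2(m_{0,n})}{\mu_2(h)\,\mu_1(m_{0,n})}.\]
This norm is at least $|1-t|$, and it differs from $\|\mu_1\cdot M_{0,n}-\mu_2\cdot M_{0,n}\|$ by at most $|1-t|$. Therefore
\begin{equation}\label{eq:EDelta}
\max\big(\Delta_{0,n},\,\sup|1-t_n|\big)\le\Er_n(h)\le2\Delta_{0,n}+\sup|1-t_n|.
\end{equation}

The next lemma is the Doeblin estimate of \cite{CV16,BCG,L}, with a finite horizon and a better constant.

\begin{lemma}\label{lem:doeblin}
Let $(\ell,c,\nu)$ be a minoration. Almost surely, for every bounded $f>0$,
\begin{equation}\label{eq:onestep}
\tau\big(M_{0,\ell}^{[f]}\big)\le\Big(1+\frac c{1-c}\,\frac{\nu(f)}{\|f\|}\Big)^{-1},
\end{equation}
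and for all $k\le n$,
\begin{equation}\label{eq:doeblin}
-\log\Delta_{k,n}\ge\frac1\ell\sum_{j=k}^{n-\ell}\log(1+g_{n-\ell-j}\circ\theta^j)\ge\frac1\ell\sum_{j=k}^{n-\ell}\gamma_{n-\ell-j}\circ\theta^j.
\end{equation}
\end{lemma}

\begin{proof}
The measure $\delta_x\cdot M_{0,\ell}-c\nu$ is nonnegative with mass $1-c$. Hence $(\delta_x\cdot M_{0,\ell})(f)\le c\nu(f)+(1-c)\|f\|$, and
\[M_{0,\ell}^{[f]}(x,dy)\ge\frac{c\,f(y)\,\nu(dy)}{c\nu(f)+(1-c)\|f\|}.\]
This gives \eqref{eq:onestep}.

Fix a residue class modulo $\ell$. The intervals $[j,j+\ell)$, for $j\in[k,n-\ell]$ in this class, are disjoint. By \eqref{eq:tilt}, $M_{k,n}^{[\un]}$ is a product of Markov kernels which include the corresponding $M_{j,j+\ell}^{[m_{j+\ell,n}]}$. So $\Delta_{k,n}$ is at most the product of the $(1+g_{n-\ell-j}\circ\theta^j)^{-1}$ over these $j$. Taking logarithms and averaging over the $\ell$ classes gives the first inequality of \eqref{eq:doeblin}. The second follows from
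\[(1+g_i)^{-1}=1-\frac{\gamma_i}{1-c+\gamma_i}\le1-\gamma_i\le e^{-\gamma_i}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:poly}
Consider a minoration with $\alpha>0$.
\begin{enumerate}[i)]
\item For $0<\beta<\alpha$, the variable $C_\beta=\sup_{n\ge1}n^\beta\Delta_{-n,0}$ is almost surely finite.
\item $\PP[\inf_{n\ge0}(n+1)\gamma_n>0]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) As $L\to\infty$, the bounded variables $\zeta_L=\ell^{-1}\min\big(L,\inf_{i\ge L}i\log(1+g_i)\big)$ increase to $\ell^{-1}\liminf ng_n$. Fix $L$ with $\EE[\zeta_L]>\beta$. By \eqref{eq:doeblin},
\[-\log\Delta_{-n,0}\ge\sum_{i=L}^{n-\ell}\frac{\zeta_L\circ\theta^{-\ell-i}}{i}.\]
By Birkhoff's theorem for $\theta^{-1}$ and summation by parts, this sum is almost surely equivalent to $\EE[\zeta_L]\log n$.

ii) If $\PP[c=1]=0$, this follows from $\alpha>0$ and the positivity of each $d_n$. Otherwise there is almost surely $j\ge\ell$ with $c\circ\theta^j=1$. Then $M_{j,j+\ell}$ has rank one, so $m_{\ell,n}$ is proportional to $m_{\ell,j+\ell}$ for all $n\ge j+\ell$. Thus $d_\infty>0$ almost surely, and the claim follows.
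\end{proof}

\subsection{Asymptotic estimates for the normalized products}\label{subs:asym}
Suppose that $\Delta_{0,n}\to0$ in probability. The sets $\{\mu\cdot M_{-n,0}\}_\mu$ decrease with $n$, and their diameter $2\Delta_{-n,0}$ has the law of $2\Delta_{0,n}$. It therefore tends to $0$ almost surely. By completeness, there is a random probability measure $\pi_0$ such that
\begin{equation}\label{eq:pi}
\sup_\mu\|\mu\cdot M_{-n,0}-\pi_0\|\le2\Delta_{-n,0}\longrightarrow0.
\end{equation}
The map $\mu\mapsto\mu\cdot M_k$ is continuous, so the measures $\pi_k=\pi_0\circ\theta^k$ satisfy $\pi_k\cdot M_k=\pi_{k+1}$. We set
\[\hat M_{k,n}=\frac{M_{k,n}}{\pi_k(m_{k,n})},\qquad\hat m_{k,n}=\hat M_{k,n}\un,\qquad H_{k,n}=\|\hat m_{k,n}\|,\qquad H_k^*=\sup_{n\ge k}H_{k,n}.\]
Then $\hat M_{k,j}\hat M_{j,n}=\hat M_{k,n}$ and $\pi_k\hat M_{k,n}=\pi_n$. The first proposition is the step where the threshold $\alpha>1$ is used.

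\begin{proposition}\label{prop:boot}
Under A4, $\Delta_{0,n}\to0$ in probability and $H_0^*<\infty$ almost surely.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:poly}~i). Since $\pi_\ell\ge c\nu$, we have $1=\pi_\ell(\hat m_{\ell,\ell+n})\ge\gamma_nH_{\ell,\ell+n}$. Fix $\beta\in(1,\alpha)$. By Lemma \ref{lem:poly} and stationarity, there is a constant $C$ such that
\[G=\{C_\beta\le C\}\cap\{H_{0,n}\le C(n+1)\text{ for all }n\ge0\}\]
has positive probability. Call an integer $k$ \emph{good} if $\theta^k\omega\in G$.

Define operators on bounded functions by $R_{k,n}f=\hat M_{k,n}f-\pi_n(f)\hat m_{k,n}$. For $k\le j\le n$, the relation $\pi_j\hat M_{j,n}=\pi_n$ gives
\[R_{k,j}R_{j,n}=R_{k,n},\qquad R_{k,j}\hat m_{j,n}=\hat m_{k,n}-\hat m_{k,j}.\]
Moreover $R_{k,n}f(x)=\hat m_{k,n}(x)(\delta_x\cdot M_{k,n}-\pi_n)(f)$. If $k<n$ are both good, the operator norm therefore satisfies
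\[\|R_{k,n}\|\le2H_{k,n}\Delta_{k,n}\le2C^2(n-k+1)(n-k)^{-\beta}.\]
As $\beta>1$, there is a deterministic integer $L$ such that this is at most $1/2$ when $n-k\ge L$.

Let $k_i$ be the $(iL+1)$-th nonnegative good integer, for $i\ge0$. Birkhoff's theorem gives $k_i=O(i)$ almost surely. Also $\|R_{k_0,k_i}\|\le2^{-i}$ for $i\ge1$. Hence, for $k_i\le n\le k_{i+1}$,
\[\|\hat m_{k_0,n}-\hat m_{k_0,k_i}\|\le2^{-i}H_{k_i,n}\le2^{-i}C(k_{i+1}+1).\]
These bounds are summable in $i$, so $H^*_{k_0}<\infty$. We conclude with $H_{0,n}\le H_{0,k_0}H_{k_0,n}$ for $n\ge k_0$.
\end{proof}

\begin{proposition}\label{prop:bounded}
If $\Delta_{0,n}\to0$ in probability and $H_0^*<\infty$ almost surely, then \eqref{ERG}, assertion i) of Theorem \ref{thm:erg} and A4 hold.
\end{proposition}

\begin{proof}
\emph{Step 1: the function $h$.} For $0\le j\le n$, we have $\hat m_{0,n}(x)/\hat m_{0,j}(x)=(\delta_x\cdot M_{0,j})(\hat m_{j,n})$ and $\pi_j(\hat m_{j,n})=1$. Hence
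\[\sup_{n\ge j}\Big\|\frac{\hat m_{0,n}}{\hat m_{0,j}}-1\Big\|\le\Delta_{0,j}H_j^*.\]
By stationarity of $(H_j^*)$, the right-hand side tends to $0$ in probability, so almost surely along a subsequence. Thus there is almost surely a bounded function $h_0>0$ such that
\begin{equation}\label{eq:h}
\|\hat m_{0,n}/h_0-1\|\longrightarrow0.
\end{equation}
With $h_k=h_0\circ\theta^k$, we get $\hat M_{k,n}h_n=h_k$. Write $\Er_n=\Er_n(h_0)$. By \eqref{eq:EDelta} and \eqref{eq:h}, $\Er_n\to0$ in probability.

\emph{Step 2: the exact speed.} By \eqref{eq:tilt}, the coefficients $\tau_{k,n}=\tau(M_{k,n}^{[h_n]})\le1$ are submultiplicative. Kingman's theorem gives, almost surely,
\begin{equation}\label{eq:kappa}
\frac1n\log\tau_{0,n}\longrightarrow\kappa:=\inf_{N\ge1}\frac1N\EE[\log\tau_{0,N}].
\end{equation}
In the definition of $\Er_n$ we may assume $\mu_1(h_0)=\mu_2(h_0)=1$. Then $\mu_i\hat M_{0,k}(h_k)=1$, and \eqref{eq:tilt} yields
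\begin{equation}\label{eq:tau}
\sup_{\mu_1(h_0)=\mu_2(h_0)=1}\big|(\mu_1-\mu_2)\hat M_{0,k}\big|(h_k)=2\tau_{0,k}.
\end{equation}

Suppose that $0\le k\le n$ and $h_k/2\le\hat m_{k,n}\le2h_k$. Then $\|(\mu_1-\mu_2)\hat M_{0,n}\|\le4\tau_{0,k}$ and $\|\mu_1\hat M_{0,n}\|\ge1/2$, so $\Er_n\le8\tau_{0,k}$. By \eqref{eq:h}, for some $L$ the event
\[\{h_0/2\le\hat m_{0,n}\le2h_0\text{ for all }n\ge L\}\]
has positive probability. Its last visit time $k(n)\le n-L$ satisfies $k(n)/n\to1$ by Birkhoff's theorem. Hence $\limsup n^{-1}\log\Er_n\le\kappa$.

Conversely, \eqref{eq:h} and \eqref{eq:tau} give $\tau_{0,n}\le\|h_n\|\,\Er_n$ for large $n$. The stationary sequence $\|h_n\|$ almost surely has a bounded subsequence, so $\limsup n^{-1}\log\Er_n\ge\kappa$. The same inequality shows that $\tau_{0,n}\to0$ in probability, whence $\kappa<0$. This proves \eqref{ERG}. If $\Er_n(h)\to0$, then \eqref{eq:EDelta} gives $h(x)/h(y)=\lim m_{0,n}(x)/m_{0,n}(y)$, which proves uniqueness.

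\emph{Step 3: the bound on $\kappa$.} For any minoration, the positive numbers $\nu(m_{\ell,n})/\|m_{\ell,n}\|$ converge to $\nu(h_\ell)/\|h_\ell\|>0$. Hence $0<d_\infty\le\nu(h_\ell)/\|h_\ell\|$. By \eqref{eq:onestep}, $\tau_{0,\ell}\le(1+g_\infty)^{-1}$, and \eqref{eq:rate} follows.

\emph{Step 4: construction of a minoration.} By Step 3, any minoration with $\PP[c>0]>0$ has $\alpha=\infty$. Take the largest minoration with $\ell=2k$. Set $\eps_k=\Delta_{0,k}H_k^*$, $f=\hat m_{k,\ell}$ and, for $A\in\mathcal X$,
\[q_A(y)=\min\big((\delta_y\cdot M_{k,\ell})(A),\,\pi_\ell(A)\big).\]
Since $\pi_k(f)=1$ and $0\le fq_A\le H_k^*\pi_\ell(A)$, we have for every $x$
\[(\delta_x\cdot M_{0,\ell})(A)\ge\frac{(\delta_x\cdot M_{0,k})(fq_A)}{(\delta_x\cdot M_{0,k})(f)}\ge\frac{\pi_k(fq_A)-\eps_k\pi_\ell(A)}{1+\eps_k}.\]
For a finite partition $(A_i)$ of $\XX$ we have $\sum_iq_{A_i}\ge1-\Delta_{k,\ell}$. So \eqref{eq:largest} gives
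\[c\ge\frac{1-\Delta_{k,2k}-\eps_k}{1+\eps_k}.\]
The right-hand side tends to $1$ in probability, so $\PP[c>0]>0$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:erg}}\label{subs:thm}

\begin{proof}[Proof of the equivalence and of assertion i)]
By Propositions \ref{prop:boot} and \ref{prop:bounded}, A4 implies \eqref{ERG} and i). Conversely, assume \eqref{ERG}. By \eqref{eq:EDelta}, almost surely $\Delta_{0,n}\to0$, and for large $n$ we have $t_n(\delta_x,\pi_0)\ge1/2$ for all $x$. The latter means $\hat m_{0,n}\le2h/\pi_0(h)$. So $H_0^*<\infty$, and Proposition \ref{prop:bounded} gives A4.
\end{proof}

\begin{proof}[Proof of assertions ii) and iii)]
We only assume $\alpha>0$. Assertion ii) follows from Lemma \ref{lem:poly}~i) and \eqref{eq:pi}, since $\mu\cdot M_{0,n}$ has the law of $\mu\cdot M_{-n,0}$.

By Lemma \ref{lem:poly}~ii) and ergodicity, there are almost surely $k\ge0$ and $\eps>0$ such that $\gamma_n\circ\theta^k\ge\eps/(n+1)$ for all $n$. For $n\ge k+\ell$ and every $\mu$,
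\[\|\mu\|\,\|M_{0,n}\|\ge\mu(m_{0,n})\ge\frac\eps n\,\mu(m_{0,k+\ell})\,\|M_{k+\ell,n}\|\ge\frac{\eps\,\mu(m_{0,k+\ell})}{n\,\|M_{0,k+\ell}\|}\,\|M_{0,n}\|.\]
Under A3, Kingman's theorem gives $n^{-1}\log\|M_{0,n}\|\to\lambda$, and iii) follows.
\end{proof}

\subsection{The independent case: proof of Theorems \ref{thm:iid} and \ref{thm:clt}}\label{subs:iid}
In this subsection we are in the independent case and A5 holds. Set $V_j=V\circ\theta^j$ and $\C_k=\{\mu\cdot M_{k-r,k}\}_\mu$. The map $\mu\mapsto\mu\cdot M_{k,n}$ sends $\C_k$ into $\C_n$. Let $\Lip_{k,n}$ be its smallest Lipschitz constant on $\C_k$, which is a function of $M_{k-r},\dots,M_{n-1}$. These constants are submultiplicative, and
\begin{equation}\label{eq:DeltaLip}
\Delta_{0,n}\le\Lip_{r,n}\qquad(n\ge r).
\end{equation}
Note that $\pi_k\in\C_k$ whenever $\pi_k$ is defined.

\begin{lemma}\label{lem:lip}
Let $j\ge0$. If $j\ge r$ or $\mu_2\in\C_0$, then
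\begin{equation}\label{eq:growth}
\frac{\mu_1(m_{0,j+1})}{\mu_1(m_{0,j})}\le\big(1+\Delta_{0,j}e^{V_j}\big)\frac{\mu_2(m_{0,j+1})}{\mu_2(m_{0,j})}.
\end{equation}
Consequently, with $\Pi_n=\prod_{j=0}^{n-1}(1+\Delta_{0,j}e^{V_j})$,
\begin{equation}\label{eq:lip}
\sup_{\mu\in\C_0}\frac{\|m_{0,n}\|}{\mu(m_{0,n})}\le\Pi_n,\qquad\Lip_{0,n}\le2\Delta_{0,n}\Pi_n.
\end{equation}
\end{lemma}

\begin{proof}
The two quotients in \eqref{eq:growth} are $(\mu_i\cdot M_{0,j})(m_{j,j+1})$, $i=1,2$. They differ by at most $\Delta_{0,j}\|M_j\|$. The second is at least $e^{-V_j}\|M_j\|$, because $\mu_2\cdot M_{0,j}\in\C_j$. This proves \eqref{eq:growth}. Taking $\mu_1=\delta_x$ and multiplying over $j$ gives the first part of \eqref{eq:lip}.

For probability measures $\mu_1,\mu_2$ and bounded $f>0$, the triangle inequality gives
\[\|\mu_1^{[f]}-\mu_2^{[f]}\|\le\frac{2\|f\|}{\mu_1(f)}\|\mu_1-\mu_2\|.\]
Since $\mu\cdot M_{0,n}=\mu^{[m_{0,n}]}M_{0,n}^{[\un]}$, the second part follows.
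\end{proof}

In particular $\Lip_{0,1}\le4e^V$. So Kingman's theorem applies, and $n^{-1}\log\Lip_{0,n}$ converges almost surely to
\[\chi:=\lim_{n\to\infty}\frac1n\EE[\log\Lip_{0,n}]=\inf_{n\ge1}\frac1n\EE[\log\Lip_{0,n}].\]
The factor $\Pi_n$ grows appreciably only at times when $\Delta_{0,j}e^{V_j}$ is not small. The next lemma shows that a large $\EE[\gamma_n]$ makes such times rare.

\begin{lemma}\label{lem:occ}
Consider the largest minoration for a given $\ell$, and set $\Gamma_j=-\log\Delta_{0,j}\in[0,\infty]$. For all $n\ge1$ and $y\ge0$,
\[\EE[\Gamma_n]\ge\frac{n\EE[\gamma_n]}\ell-1,\qquad\EE[\gamma_n]\sum_{j=0}^n\PP[\Gamma_j\le y]\le\ell(1+y).\]
\end{lemma}

\begin{proof}
Set $a_i=\gamma_{n-i}\circ\theta^i\in[0,1]$ for $0\le i\le n$. Since $(\gamma_k)$ is nonincreasing, $\EE[a_i]\ge\EE[\gamma_n]$, and \eqref{eq:doeblin} gives, for $0\le j\le n$,
\[\Gamma_j\ge\frac1\ell\sum_{i=0}^{j-\ell}a_i\ge\frac1\ell\sum_{i=0}^ja_i-1.\]
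The case $j=n$ yields the first claim. Applying the inequality to the largest $j\le n$ with $\Gamma_j\le y$, if there is one, we obtain
\[\sum_{j=0}^na_j\un_{\{\Gamma_j\le y\}}\le\ell(1+y).\]
Now $\Gamma_j$ depends on $M_0,\dots,M_{j-1}$, while $a_j$ depends on $M_j,M_{j+1},\dots$. They are independent, and taking expectations proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iid}]
Under \eqref{ERG}, Theorem \ref{thm:erg} provides a minoration with $\EE[\gamma_\infty]>0$. So \eqref{eq:crit} holds for large $n$.

Conversely, assume \eqref{eq:crit}. We may replace the minoration by the largest one with the same $\ell$. Set $z=n\EE[\gamma_n]/\ell$, so that
\begin{equation}\label{eq:z}
z>2n^{1/p}\|2+V\|_p\ge4.
\end{equation}
By Lemma \ref{lem:occ}, and because $0<p-1\le1$,
\[\sum_{j=0}^{n-1}\PP[\Gamma_j\le y]\le n\min\Big(1,\frac{1+y}z\Big)\le nz^{1-p}(1+y)^{p-1}.\]
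We use the identity
\[\log(1+e^{V_j-\Gamma_j})=\int_0^\infty\un_{\{\Gamma_j\le y\}}\frac{dy}{1+e^{y-V_j}}.\]
As $V_j$ is independent of $\Gamma_j$, it gives
\[\EE[\log\Pi_n]\le nz^{1-p}\,\EE\Big[\int_0^\infty(1+y)^{p-1}\min(1,e^{V-y})\,dy\Big].\]
The integral over $[0,V]$ is at most $V(1+V)^{p-1}$. The integral over $[V,\infty)$ is at most $(2+V)^{p-1}$ by Jensen's inequality. Their sum is at most $(2+V)^p$, so \eqref{eq:z} gives $\EE[\log\Pi_n]\le2^{-p}z\le z/2$. By \eqref{eq:lip} and Lemma \ref{lem:occ},
\[\EE[\log\Lip_{0,n}]\le\log2+1-z+z/2<0.\]

Hence $\chi<0$, and by \eqref{eq:DeltaLip} the sequence $(\Delta_{0,j})$ decays geometrically, almost surely. As $V$ is integrable, $V_j=o(j)$ almost surely, so $\sup_j\Pi_j<\infty$. Applying \eqref{eq:lip} to $\pi_0$ gives $H_0^*<\infty$. Proposition \ref{prop:bounded} yields \eqref{ERG}.
\end{proof}

We shall use the theorem of Baum and Katz \cite{BK} in the following form. If $(Z_i)$ is i.i.d.\ in $L^p$, $p>1$, and $z>\EE[Z_0]$, then the last $i$ with $Z_0+\dots+Z_{i-1}>iz$ has a finite moment of order $p-1$.

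\begin{proof}[Proof of Theorem \ref{thm:clt}, i) and ii)]
By \eqref{eq:EDelta}, $\limsup n^{-1}\log\Delta_{0,n}\le\kappa<0$. So $(\Pi_n)$ is almost surely bounded, and \eqref{eq:lip} gives $\chi\le\kappa$. Choose $\eps>0$ with $\rho:=\log\delta-2\eps>\kappa$. Then choose $N\ge\max(r,1)$ and $C>0$ such that the variables
\[Z_i=\max\big(-C,\ \log\Lip_{r+iN,\,r+(i+1)N}\big)\]
have mean less than $N\rho$. They belong to $L^p$, and each of the sequences $(Z_{2i})$, $(Z_{2i+1})$ is i.i.d.

Let $T'\ge1$ be the smallest integer such that, for all $i\ge T'$,
\[Z_0+\dots+Z_{i-1}\le iN\rho\qquad\text{and}\qquad V_i\le\eps i/N.\]
We have $\sum_ii^{p-1}\PP[V>\eps i/N]<\infty$. Together with the Baum--Katz theorem for the two subsequences, this gives $\EE[(T')^{p-1}]<\infty$. If $V$ has an exponential moment, then so has $Z_0$, and Chernoff's bound shows that $T'$ has one too.

For $n\ge r$ and $i=\lfloor(n-r)/N\rfloor$, \eqref{eq:DeltaLip} gives
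\[\log\Delta_{0,n}\le Z_0+\dots+Z_{i-1}+\sum_{j=r+iN}^{n-1}(V_j+\log4).\]
So there is a deterministic $C'$ with $\Delta_{0,n}e^{V_n}\le C'\delta^ne^{-\eps n}$ for all $n\ge r+NT'$. On the other hand, \eqref{eq:h} and \eqref{eq:growth} show that $|\log t_n|\le\sum_{j\ge n}\Delta_{0,j}e^{V_j}$ for $n\ge r$. By \eqref{eq:EDelta},
\[\Er_n(h)\le2\Delta_{0,n}+\exp\Big(\sum_{j\ge n}\Delta_{0,j}e^{V_j}\Big)-1.\]
Hence $T\le NT'+C''$ with $C''$ deterministic, which proves i).

Finally, the expectation in ii) is at most $2\EE[\Delta_{0,n}]\le2\delta^n+2\PP[T\ge n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}, iii)]
Let $X_k=\log\pi_k(m_{k,k+1})$. Since $0\le\log\|M_k\|-X_k\le V_k$, this stationary sequence is in $L^2$. By \eqref{eq:h},
\begin{equation}\label{eq:sum}
\log\|\mu M_{0,n}\|=X_0+\dots+X_{n-1}+\log\mu(h_0)+o(1)\qquad\text{almost surely}.
\end{equation}
In particular $\EE[X_0]=\lambda$.

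Let $\F_k=\sigma(M_j,\,j<k)$ and fix $x\in\XX$. For $k\ge r$, set
\[X_k'=\log(\delta_x\cdot M_{0,k})(m_{k,k+1}),\qquad U_k=\log(1+\Delta_{0,k}e^{V_k}).\]
For $0\le k<r$, set $X'_k=\log\|M_k\|$ and $U_k=V_k$. In both cases $(X_k',U_k)$ is independent of $\F_0$ and $|X_k-X_k'|\le U_k$, by \eqref{eq:growth} when $k\ge r$. Thus
\[\big|\EE[X_k\mid\F_0]-\lambda\big|\le2\EE[U_k]\qquad\text{almost surely}.\]
Fix $\delta\in(e^\kappa,1)$. For $k\ge r$, the independence of $V_k$ and $\Delta_{0,k}$ gives
\[\EE[U_k]\le\EE[\log(1+\delta^ke^V)]+\PP[\Delta_{0,k}>\delta^k]\,\EE[1+V].\]
The first term is summable, because $\sum_k\log(1+\delta^ke^V)$ is at most a constant times $(1+V)^2$. So is the second, because $\PP[\Delta_{0,k}>\delta^k]\le\PP[T\ge k]$ and $\EE[T]<\infty$.

Therefore $\eta=\sum_{k\ge0}\EE[X_k-\lambda\mid\F_0]$ converges in $L^\infty$. The variable $D=X_0-\lambda+\eta\circ\theta-\eta$ is in $L^2$, is $\F_1$-measurable, and satisfies $\EE[D\mid\F_0]=0$. By \eqref{eq:sum},
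\[\sup_n\Big|\log\|\mu M_{0,n}\|-n\lambda-\sum_{k=0}^{n-1}D\circ\theta^k\Big|<\infty\qquad\text{almost surely}.\]
A martingale with stationary ergodic increments of finite variance $\sigma^2$ satisfies the central limit theorem \cite{B} and the law of the iterated logarithm \cite{S} with that variance. This proves iii) with $\sigma^2=\EE[D^2]$. If $\sigma=0$, the martingale vanishes.
\end{proof}

\section{Sufficient conditions: uniform positivity and Leslie matrices}\label{sec:suff}

\subsection{Uniformly positive operators}\label{subs:pos}
Following \cite[Section 4]{L}, a kernel $Q$ is \emph{uniformly positive} if there are $K>0$ and a function $\varphi\ge0$ such that every bounded $f\ge0$ satisfies $K^{-1}b(f)\varphi\le Qf\le Kb(f)\varphi$ for some number $b(f)\ge0$. If $Q\un>0$, this implies $\delta_x\cdot Q\ge K^{-4}\,\delta_y\cdot Q$ for all $x,y$.

In \cite{L}, Hennion's condition is combined with further hypotheses in order to obtain \eqref{eq:L}. Some are indeed needed: the $3\times3$ matrix with zeros on the diagonal and ones elsewhere has a positive square, but $c=0$ for $\ell=1$. None is needed for A4.

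\begin{proposition}
If $M_{0,\ell}$ is uniformly positive with positive probability for some $\ell\ge1$, then A4 holds.
\end{proposition}

\begin{proof}
The largest minoration has $c\ge K^{-4}$ on this event. Almost surely, some $M_{j,j+\ell}$ with $j\ge\ell$ is uniformly positive, say with constant $K'$. For $n\ge j+\ell$, there is then $b_n>0$ such that $(K')^{-4}b_nm_{j,j+\ell}\le m_{j,n}\le b_nm_{j,j+\ell}$. Applying $M_{\ell,j}$ gives $d_\infty\ge(K')^{-4}d_j>0$. Hence $\alpha=\infty$.
\end{proof}

\subsection{Infinite Leslie matrices}
Let $\XX=\{0,1,\dots\}$. Suppose that the nonzero entries of $M_k$ are the fertilities $M_k(x,0)=f_x^k>0$ and the survival rates $M_k(x,x+1)=s_x^k>0$. Set
\[P_n(x)=s_x^0s_{x+1}^1\cdots s_{x+n-1}^{n-1},\qquad B_n=\sup_x\frac{P_n(x)}{P_n(0)},\qquad F_k=\sup_{x\le y}\frac{f_y^k}{f_x^k}.\]
In \cite[Proposition 5.1]{L}, $F_0$ has a deterministic bound, and $(B_n\circ\theta)$ is bounded on an event of positive probability where $\inf_xf^0_x/s^0_x>0$. Both bounds can be relaxed.

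\begin{proposition}
Suppose that $\EE[F_0^q]<\infty$ for some $q\in[1,\infty)$. Suppose also that, with positive probability, $\inf_xf_x^0/s_x^0>0$ and $B_n\circ\theta=O(n^{1-1/q})$. Then A4 holds.
\end{proposition}

\begin{proof}
Take $\ell=1$, $\nu=\delta_0$ and $c/(1-c)=\inf_xf_x^0/s_x^0$. As in \cite{L}, splitting at the first return to $0$ gives
\[m_{0,n}(x)=P_n(x)+\sum_{i=0}^{n-1}P_i(x)f_{x+i}^i\,m_{i+1,n}(0).\]
Comparing each term with its value at $x=0$, we get $1/d_n\le\max_{i\le n}(B_iF_i)\circ\theta$. By the Borel--Cantelli lemma, $F_i=o(i^{1/q})$ almost surely. So $ng_n\to\infty$ on the event of the statement, and $\alpha=\infty$.
\end{proof}

\section{Optimality of the thresholds}\label{sec:sharp}
We prove Proposition \ref{prop:sharp}. All the examples have $\XX=\{1,2\}$ and
\[M_k=\begin{pmatrix}a_k&b_k\\0&1\end{pmatrix},\qquad\ell=1,\quad\nu=\delta_2,\quad\frac c{1-c}=\frac{b_0}{a_0}.\]
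With $A_n=a_0\cdots a_{n-1}$, we have $m_{0,n}(2)=1$ and $m_{0,n}(1)=A_n+\sum_{k<n}A_kb_k$. By \eqref{eq:EDelta}, \eqref{ERG} fails if $m_{0,n}(1)\to\infty$.

For assertions ii)--v) we take $a_k=b_k=e^{\xi_k}$, where $\xi_k=\xi\circ\theta^k$ and $\xi\ge-1$ is centered. Then $\log(\sup m_{0,1}/\inf m_{0,1})=|\xi+\log2|$. Set $S_n=\xi_0+\dots+\xi_{n-1}$ and $W_n=\sum_{k=0}^ne^{S_k}$. Centered ergodic sums satisfy $\liminf|S_n|=0$ almost surely \cite{A}. So $m_{0,n}(1)\ge W_n-1\to\infty$, and \eqref{ERG} fails. Since $\|m_{0,k}\|\le2W_n$ for $k\le n$,
\begin{equation}\label{eq:gW}
g_n=2\gamma_n\ge\frac1{2\,W_n\circ\theta}.
\end{equation}

\subsection{The threshold along trajectories}

\begin{proof}[Proof of assertion i)]
Take $a_k=1$ and $b_k=b\circ\theta^k$, with $b>0$ integrable. Then $m_{0,n}(1)\to\infty$, and $g_n=b_0/(1+b_1+\dots+b_n)$. Hence $ng_n\to b_0/\EE[b]$ and $\alpha=1$.
\end{proof}

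\begin{proof}[Proof of assertion ii)]
Let $\xi_k=Y_k-1$ be i.i.d., where $Y_k=y_j$ with probability $1/(j(j+1)y_j)$ for $j\ge1$, and $Y_k=0$ otherwise. Then $\EE[Y_k]=1$. We choose the integers $1=y_1<y_2<\cdots$ inductively. The variable
\[Z_j=\sum_{k\ge0}\exp\sum_{i<k}\Big(Y_i\un_{\{Y_i\le y_j\}}-1+\frac1{2(j+1)}\Big)\]
is almost surely finite, since the inner terms have mean $-1/(2j+2)$. Its law depends only on $y_1,\dots,y_j$. We choose $y_{j+1}$ so that $\PP[2Z_j>\sqrt{y_{j+1}}]\le1/j$.

Let $y_{j+1}\le n<y_{j+2}$. The probability that $Y_i\ge y_{j+2}$ for some $0\le i<n$ is at most $1/(j+2)$. The maximal ergodic inequality gives
\[\PP\Big[\sup_{k\ge1}\frac1k\sum_{i<k}Y_i\un_{\{Y_i=y_{j+1}\}}>\frac1{2(j+1)}\Big]\le\frac2{j+2}.\]
Outside these two events, $W_n\le Z_j$. By \eqref{eq:gW}, $\PP[ng_n<\sqrt n]\le4/j$, which tends to $0$.
\end{proof}

\subsection{The threshold in mean}

\begin{proof}[Proof of assertions iii)--v)]
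From $W_{n+1}=1+e^{\xi_0}\,W_n\circ\theta$, the bound $\xi_0\ge-1$ and \eqref{eq:gW}, we get
\[\log W_{n+1}\le\xi_0+\log W_n\circ\theta+4e\,\gamma_n.\]
We take expectations and sum over $n$. Since $W_0=1$ and $\log W_N\ge S_N^+$,
\begin{equation}\label{eq:lower}
\sum_{n=0}^{N-1}\EE[\gamma_n]\ge\frac{\EE[S_N^+]}{4e}=\frac{\EE|S_N|}{8e}.
\end{equation}

For iii), let the $\xi_k$ be independent symmetric signs, so that the right-hand side is at least $\eps\sqrt N$ for some $\eps>0$. As \eqref{ERG} fails, Theorem \ref{thm:iid} gives $\sum_{k<n}\EE[\gamma_k]\le C\sqrt n$ for some $C$. With $N=Kn$, the monotonicity of $(\gamma_k)$ yields $\eps\sqrt{Kn}\le C\sqrt n+Kn\,\EE[\gamma_n]$. It remains to fix an integer $K$ with $\eps\sqrt K>C$.

For iv), choose $q\in(p,2)$ with $1-1/q<\beta$. Let the $\xi_k$ be i.i.d., with $y^q\PP[\xi>y]$ converging to a positive constant. Then $\xi\in L^p$, and $N^{-1/q}S_N$ converges in law to a nondegenerate stable variable. So $\liminf N^{-1/q}\EE|S_N|>0$. By \eqref{eq:lower}, $\limsup n^{1-1/q}\EE[\gamma_n]>0$.

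For v), let $\theta$ be the rotation of $\mathbb R/\mathbb Z$ by an irrational $\vartheta$. Consider the linear map $\xi\mapsto S_N$, from centered bounded functions to $L^1$. Its norm is at least $N/2$, as one sees by taking $\xi(\omega)=\cos(2\pi k\omega)$ with $k\ge1$ and $k\vartheta$ close to an integer. Since $\sum_{n<N}w_n=o(N)$, the uniform boundedness principle provides a centered $\xi$, with $|\xi|\le1$, such that $\EE|S_N|/\sum_{n<N}w_n$ is unbounded. By \eqref{eq:lower}, so is $\EE[\gamma_n]/w_n$.
\end{proof}

\subsection{The speed of convergence}

\begin{proof}[Proof of the last assertion]
Given $c$ and $d$, set $u_k=1/(d\circ\theta^{k-1})\ge1$, $g=cd/(1-c)$, and
\[a_0=\frac{(1-c)u_0}{(1-c)u_1+c},\qquad b_0=\frac{c\,u_0}{(1-c)u_1+c}.\]
The functions $h_k=(u_k,1)$ satisfy $M_kh_{k+1}=h_k$, and $a_0u_1/u_0=(1+g)^{-1}$. Hence
\[0\le u_0-m_{0,n}(1)=A_n(u_n-1)\le A_nu_n=u_0\prod_{k<n}(1+g\circ\theta^k)^{-1}\longrightarrow0.\]
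It follows that $d_\infty=1/u_1=d$, so A4 holds. Also $\pi_k=\delta_2$, so $h_0$ is the function of \eqref{eq:h}. For the kernel $M_{0,n}^{[h_n]}$, the state $2$ is absorbing and the probability of staying at $1$ is $A_nu_n/u_0$. Therefore $\tau_{0,n}=\prod_{k<n}(1+g\circ\theta^k)^{-1}$, and \eqref{eq:kappa} gives $\kappa=-\EE[\log(1+g)]$.
\end{proof}

\end{document}
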